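\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[total={148mm,208mm}]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\title{Dirichlet series of half-integral weight are strongly universal near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\dens}{{\mathfrak m}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\abs}[1]{{\left| {#1} \right|}}
\newcommand{\jac}[2]{\left(\tfrac{#1}{#2}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

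\begin{document}
\maketitle
\begin{abstract}
Laurin\v cikas and Matsumoto proved the Voronin universality theorem for Hecke eigenforms of integral weight. In half-integral weight the Dirichlet series has neither an Euler product nor linearly independent frequencies, so the usual methods do not apply. We prove that there is an absolute constant $\sigma_0>1/2$ such that the Dirichlet series of every cuspidal Hecke eigenform of half-integral weight, unary theta series excepted, is strongly universal in the strip $1/2<\Re(s)<\sigma_0$. For forms that are not eigenforms we determine exactly on which compact subsets of this strip universality holds. The results are unconditional, and they also hold in joint, mixed, discrete and hybrid versions.
\end{abstract}

\section{Introduction}
Voronin \cite{Voronin} discovered in 1975 that the vertical shifts of the Riemann zeta-function approximate every zero-free analytic function on a small disc in the right half of the critical strip. A conjecture attributed to Linnik and Ibragimov predicts that every reasonable Dirichlet series which continues beyond its half-plane of absolute convergence is universal in some region. For the work on this problem we refer to Steuding \cite{Steuding} and Matsumoto \cite{Matsumoto}. Following Sourmelidis \cite{Sourmelidis}, Andersson \cite{Andersson} showed that continuous, discrete and hybrid universality are one and the same property. What remains is to decide which Dirichlet series have it.

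The classical proofs rest on one of two mechanisms. If there is an Euler product, then the logarithm is a sum of independent terms, one for each prime. This also covers combinations of Euler products, such as the Hurwitz zeta-function with a rational parameter \cite{Bagchi,Gonek,NakPan}. If the frequencies are linearly independent over $\Q$, then the series itself is a sum of independent terms \cite{Bagchi,Gonek,BayKou}. In both cases the approximation problem is linear.

Laurin\v cikas and Matsumoto \cite{LauMat} used the first mechanism for Hecke eigenforms of integral weight. The Dirichlet series $L(s,g)$ of a cusp form $g$ of half-integral weight has a functional equation of the same type \cite{Shimura}, but neither mechanism is available, since the Hecke operators only relate the coefficients at $n$ and $nm^2$. Yoshida \cite{Yoshida} found zeros off the critical line numerically, and there are theorems of Hardy type for the zeros on the line \cite{MPS,Ribeiro}. We know of no published universality theorem for these series.

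In this paper we prove that they are strongly universal in a strip $1/2<\Re(s)<\sigma_0$ which does not depend on the form, the weight or the level. For eigenfunctions of all Hecke operators, and for all non-zero forms in Kohnen's plus space, there is no further restriction (Theorem \ref{thm2}). For a general form the bad primes may force zeros, in the same way as for the periodic series studied by Kaczorowski \cite{Kacz}, and we show that this is the only obstruction (Theorem \ref{thm1}). The series are also universal jointly with each other and with the Riemann zeta-function (Theorem \ref{thm3}). We expect that $\sigma_0=1$ is admissible, but we do not prove this. Our value of $\sigma_0-1/2$ is very small and we have not tried to optimize it.

We use Bagchi's random model \cite{Bagchi}, in which the series is a highly non-linear function of the variables attached to the primes. Starting from a typical point, we turn each large prime slightly, in a direction that is computed from a much later segment of the same series. The Rankin--Selberg method shows that the linear effect can be prescribed. To show that the non-linear effects are small we need a bound for bilinear forms in the coefficients $a(mn)$. Such forms were first estimated by Duke and Iwaniec \cite{DukIwa}, and we use their observation that in half-integral weight different dilates of a form have different characters. Their bound requires one variable to be much longer than the other, so we prove one that holds in all ranges. In doing so we lengthen a sum by inserting prime powers, a device familiar from the work of Heath-Brown \cite{HB} and Li \cite{Li}.

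\section{Strong universality}

We write $s=\sigma+it$ and let
\begin{gather*}
 S=\{s\in\C: 1/2<\Re(s)<\sigma_0\},
\end{gather*}
where $\sigma_0<1$ is the absolute constant defined in \eqref{sigma0}. For a compact set $K$ we let $A(K)$ be the space of continuous functions on $K$ that are analytic in its interior.

\begin{defn}
 Let $K$ be a compact set with connected complement. A function $F$ is strongly universal on $K$ if for all $f\in A(K)$ and $\varepsilon>0$
 \begin{gather*}
  \liminf_{T\to\infty}\frac1T\operatorname{meas}\left\{0\le t\le T:\max_{s\in K}\abs{F(s+it)-f(s)}<\varepsilon\right\}>0.
 \end{gather*}
 It is strongly universal in $S$ if this holds for every such $K\subset S$.
\end{defn}

Let $\kappa\in\{3/2,5/2,\ldots\}$ and $4\mid N$, and let $S_\kappa(N,\psi)$ be Shimura's space of cusp forms of weight $\kappa$, level $N$ and character $\psi$. We write
\begin{gather*}
 g(z)=\sum_{n\ge1}a(n)n^{(\kappa-1)/2}e^{2\pi inz},\qquad L(s,g)=\sum_{n\ge1}a(n)n^{-s},
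\end{gather*}
and call the $a(n)$ the coefficients of $g$. The function $L(s,g)$ is entire and of polynomial growth in vertical strips \cite{Shimura}. With $\|g\|=\sup y^{\kappa/2}\abs{g(x+iy)}$, Parseval's identity gives
\begin{gather}\label{parseval}
 \sum_{n\le X}\abs{a(n)}^2\ll X\|g\|^2.
\end{gather}
We use the following standard facts \cite{Shimura,SerSta}. If $g\in S_\kappa(N,\psi)$, then $a(dn)$ and $a(n/d)$ are the coefficients of cusp forms of level $Nd$ and character $\psi\jac d\cdot$. For $a(dn)$ the level $2N$ suffices when $d\mid N^\infty$. Twisting the coefficients by a real character modulo $v$ gives a cusp form of level $Nv^2$ and character $\psi$.

\begin{defn}
 An eigenform is a non-zero $g\in S_\kappa(N,\psi)$ which is an eigenfunction of $T(p^2)$ for all $p\nmid N$, with the eigenvalues of a cuspidal newform of weight $2\kappa-1$, called its lift. It is reduced if $a(n)=0$ whenever $(n,N)>1$. We let $\mathcal C_\kappa(N)$ be the span of all eigenforms of weight $\kappa$ and level $N$, with any character.
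\end{defn}

By the Shimura correspondence \cite{Shimura,Niwa,Cipra}, $\mathcal C_\kappa(N)$ consists of all cusp forms on $\Gamma_1(N)$ if $\kappa\ge5/2$, and of those orthogonal to the unary theta series if $\kappa=3/2$. For an eigenform and squarefree $n$ we have \cite[Section 1]{Shimura}
\begin{gather}\label{hecke}
 \sum_{(m,N)=1}\frac{a(nm^2)}{m^w}=a(n)\prod_{p\nmid N}\frac{1-\psi^*(p)\jac np p^{-1/2-w}}{(1-\alpha_pp^{-w})(1-\beta_pp^{-w})},
\end{gather}
where $\psi^*=\psi\jac{-1}\cdot^{\kappa-1/2}$, and $\abs{\alpha_p}=\abs{\beta_p}=1$ by Deligne's theorem \cite{Deligne}. For a reduced eigenform it follows that
\begin{gather}\label{squares}
 \abs{a(nm^2)}\ll m^\varepsilon\abs{a(n)}\qquad(n\text{ squarefree}).
\end{gather}

Not every form can be universal on every set, since $L(s,g)$ may contain a factor $1-c\,2^{-s}$ with zeros in $S$. The next definition describes zeros of this kind.

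\begin{defn}
 A point $s$ with $\sigma>1/2$ is a local zero of $g\in\mathcal C_\kappa(N)$ if
 $\sum_{d\mid N^\infty}a(dn)d^{-s}=0$ for all $n$ coprime to $N$.
\end{defn}

\begin{thm}\label{thm1}
 Let $g\in\mathcal C_\kappa(N)$, and let $K\subset S$ be compact with connected complement. Then these statements are equivalent.
 \begin{enumerate}
  \item $L(s,g)$ is strongly universal on $K$.
  \item Some vertical translate of $K$ contains no zero of $L(s,g)$.
  \item Some vertical translate of $K$ contains no local zero of $g$.
 \end{enumerate}
\end{thm}

The proof needs a limit theorem and a denseness result. Let $\Omega$ be the compact group of completely multiplicative functions of modulus one, with its Haar probability measure and expectation $\E$. For $F(s)=\sum c(n)n^{-s}$ and $\omega\in\Omega$ we put $F(s,\omega)=\sum c(n)\omega(n)n^{-s}$, and for $F(s)=L(s,g)$ we denote this by $L(s,g,\omega)$. We call $\chi\in\Omega$ a modification of $\omega$ if $\chi(p)=\omega(p)$ for all but finitely many primes.

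Let $\mathcal D$ be the class of series $F$ that continue to $\sigma>1/2$ with polynomial growth and at most a pole at $s=1$, and satisfy
\begin{gather*}
 \sum_n\abs{c(n)}^2n^{-2\sigma}<\infty,\qquad \int_T^{2T}\abs{F(\sigma\pm it)}^2dt\ll_\sigma T\qquad(\sigma>1/2,\ T\ge1).
\end{gather*}
By a polynomial Euler product we mean an element of $\mathcal D$ of the form $\prod_p\prod_{\nu\le d}(1-\alpha_\nu(p)p^{-s})^{-1}$ with $\abs{\alpha_\nu(p)}\le1$. Part (a) of the next lemma is essentially due to Bagchi \cite{Bagchi}.

\begin{lem}\label{limit}
 Let $F=(F_1,\ldots,F_r)\in\mathcal D^r$ and let $K\subset S$ be compact.
 \begin{enumerate}
  \item[(a)] If $t$ is uniformly distributed in $[0,T]$, then $F(s+it)$ converges in distribution in $C(K)^r$ to $F(s,\omega)$ as $T\to\infty$.
  \item[(b)] For almost every $\omega$ and every modification $\chi$ of $\omega$, the series $F(s,\chi)$ converges for $\sigma>1/2$ and lies in the support of this distribution.
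  \item[(c)] $L(s,g)\in\mathcal D$ for every $g\in\mathcal C_\kappa(N)$.
 \end{enumerate}
\end{lem}
\begin{proof}
 Let $U\supset K$ be a bounded open set whose closure lies in $\sigma>1/2$. For analytic functions the norm in $L^2(U)$ controls the maximum on $K$.

 (a) Take $U$ to the left of $\sigma=1$. For the partial sums of $F$ the claim is the Kronecker--Weyl theorem. The mean square of the remainder in $L^2(U)$ tends to zero as the partial sums get longer. This follows from orthogonality for $\omega$, and from Carlson's theorem \cite[Section 9.51]{Titchmarsh} for the shifts.

 (b) Fix $q$. For $d\mid q^\infty$ let $F_{(d)}(s,\omega)=\sum_{(n,q)=1}c(dn)\omega(n)(dn)^{-s}$. By the Rademacher--Menshov theorem this series converges almost surely, and the supremum of the $L^2(U)$ norms of its partial sums has expectation $O(d^{-\delta})$ for some $\delta>0$. This is summable over $d\mid q^\infty$. So almost surely $F(s,\chi)=\sum_d\chi(d)F_{(d)}(s,\omega)$ converges for all $\chi$ that agree with $\omega$ at the primes $p\nmid q$, and it depends continuously on $\chi$. By invariance of Haar measure, $F(s,\chi)$ almost surely lies in the support for the countably many such $\chi$ for which $\chi\overline\omega$ has finite order. These are dense, and the support is closed.

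 (c) With $w=s+(\kappa-1)/2$ and $0<\theta<\pi$ we have
 \begin{gather*}
  \int_0^\infty g(ue^{i\theta})u^{w-1}du=(2\pi)^{-w}\Gamma(w)e^{i(\pi/2-\theta)w}L(s,g).
 \end{gather*}
 Take $\theta=1/T$ or $\theta=\pi-1/T$. Since $\abs g^2\ll y^{-\kappa}e^{-y}$, Plancherel's theorem and Stirling's formula give $T^{2\sigma+\kappa-2}\int_T^{2T}\abs{L(\sigma\pm it,g)}^2dt\ll T^{2\sigma+\kappa-1}$. The condition on the coefficients follows from \eqref{parseval}.
\end{proof}

The main work of the paper is the following result, which is proved in Sections \ref{sec4} and \ref{sec5}.

\begin{prop}\label{dense}
 Let $h_1,\ldots,h_r$ be linearly independent reduced eigenforms of weight $\kappa$ and level $N$, let $Z_1,\ldots,Z_I$ be polynomial Euler products, and let $K\subset S$ be compact with connected complement. Then almost every $\omega$ has the following property. For any $f_1,\ldots,f_r\in A(K)$ and $\varepsilon>0$ there is a modification $\chi$ of $\omega$, with $\chi(p)=\omega(p)$ for $p\mid N$, such that
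 \begin{gather*}
  \max_{j\le r}\max_{s\in K}\abs{L(s,h_j,\chi)-f_j(s)}<\varepsilon,\qquad
  \max_{\nu\le I}\max_{s\in K}\abs{Z_\nu(s,\chi)-Z_\nu(s,\omega)}<\varepsilon.
 \end{gather*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
 For $d\mid N^\infty$ let $g_d$ be the form with coefficients $a(dn)\one_{(n,N)=1}$. The map $g\mapsto g_d$ commutes with $T(p^2)$ for $p\nmid N$. Hence $g_d$ lies in the span of the reduced eigenforms of level $N^4$. Choose a basis $h_1,\ldots,h_r$ of this span among the reduced eigenforms, and write $g_d=\sum_j\delta_j(d)h_j$. The coordinates are determined by a fixed finite set of coefficients, so $\delta_j(d)\ll\sqrt d$ by \eqref{parseval}. Thus
 \begin{gather}\label{decomp}
  L(s,g)=\sum_{j=1}^rD_j(s)L(s,h_j),\qquad\text{where}\qquad D_j(s)=\sum_{d\mid N^\infty}\delta_j(d)d^{-s}
 \end{gather}
 converges absolutely for $\sigma>1/2$. The local zeros of $g$ are exactly the common zeros of the $D_j$. This gives $2)\to3)$, and $1)\to2)$ follows by taking $f=1$.

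 \vskip3pt\noindent{\bf $3)\to1)$. Absence of local zeros implies strong universality:}
 Suppose that the $D_j$ have no common zero on $K+it_0$. If $\omega(p)$ is close to $p^{-it_0}$ for all $p\mid N$, then the $D_j(s,\omega)$ have no common zero on $K$. These $\omega$ form a set of positive measure, so we may choose one for which Lemma \ref{limit}(b) and Proposition \ref{dense} hold. Let $f\in A(K)$. By the B\'ezout identity for analytic functions in a neighbourhood of $K$, there are $f_j\in A(K)$ with $\sum_jD_j(s,\omega)f_j(s)=f(s)$. The modification $\chi$ from Proposition \ref{dense} has $D_j(s,\chi)=D_j(s,\omega)$. By \eqref{decomp} we can therefore make $L(s,g,\chi)$ as close to $f$ on $K$ as we wish. So $f$ lies in the support of $L(s,g,\omega)$, and Lemma \ref{limit}(a) together with the portmanteau theorem gives strong universality.
\end{proof}

\begin{thm}\label{thm2}
 Let $g$ be an eigenform which is also an eigenfunction of $T(p^2)$ for all $p\mid N$, or let $g$ be any non-zero cusp form in Kohnen's plus space of level $4$. Then $g$ has no local zeros, and $L(s,g)$ is strongly universal in $S$.
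\end{thm}
\begin{proof}
 Let $s$ be a local zero, so that $\sum_dd^{-s}g_d=0$. The character of $g_d$ determines the class of $d$ modulo squares. Hence the sum over each such class vanishes by itself.

 In the first case $a(p^2m)=\lambda_pa(m)$ for $p\mid N$, where $\abs{\lambda_p}\le p$ by \eqref{parseval}. There is a squarefree number $d_0n$ with $d_0\mid N$, $(n,N)=1$ and $a(d_0n)\ne0$. The $n$-th coefficient of the sum over the class of $d_0$ is $d_0^{-s}a(d_0n)\prod_{p\mid N}(1-\lambda_pp^{-2s})^{-1}\neq0$, a contradiction.

 The plus space has a basis of Hecke eigenforms with distinct lifts \cite{Kohnen}. Separating the eigenspaces of the $T(p^2)$, we see that $s$ is a local zero of each basis element that occurs in $g$. So we may assume that $g$ is one of them. Choose a fundamental discriminant $\Delta$ (possibly $1$) of sign $(-1)^{\kappa-1/2}$ with $a(\abs\Delta)\ne0$. The plus condition gives $a(\abs\Delta/4)=0$, and by \cite{Kohnen}
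 \begin{gather*}
  \sum_{m\ge0}a(4^m\abs\Delta)4^{-ms}=a(\abs\Delta)\frac{1-\jac\Delta2 2^{-1/2-2s}}{(1-\alpha_24^{-s})(1-\beta_24^{-s})}\ne0,
 \end{gather*}
 where $\abs{\alpha_2}=\abs{\beta_2}=1$. This is again a contradiction. Now apply Theorem \ref{thm1}.
\end{proof}

Since the zeros of $L(s,g)$ are isolated, Theorem \ref{thm1} shows that for every non-zero $g\in\mathcal C_\kappa(N)$ the series is strongly universal on some disc about any given point of $S$. Two consequences follow in the usual way, from Cauchy's formula and Rouch\'e's theorem \cite[Section 5]{Matsumoto}. For $1/2<\sigma<\sigma_0$ the curve
\begin{gather*}
 t\mapsto\bigl(L(\sigma+it,g),L'(\sigma+it,g),\ldots,L^{(n-1)}(\sigma+it,g)\bigr)
\end{gather*}
is dense in $\C^n$. Also, in every substrip of $S$ the function $L(s,g)$ takes every complex value, including zero, $\gg T$ times up to height $T$ for large $T$.

\section{Mixed and joint universality}

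We use the terminology of \cite{Andersson}.

\begin{defn}
 The vector $F=(F_1,\ldots,F_{I+J})$ is $(I,J)$-mixed universal in $S$ if the following holds. For every compact $K\subset S$ with connected complement, every $\varepsilon>0$ and all $f_1,\ldots,f_{I+J}\in A(K)$, of which the first $I$ are zero-free, the set of $t\ge0$ with
 \begin{gather*}
  \max_{\nu\le I+J}\max_{s\in K}\abs{F_\nu(s+it)-f_\nu(s)}<\varepsilon
 \end{gather*}
 has positive lower density. When $J=0$ we say that $F$ is jointly universal.
\end{defn}

By \cite[Theorem 3]{Andersson} this property implies two others.\footnote{We do not use the discrete hybrid statement of \cite{Andersson}. There Kronecker's theorem requires $2\pi/\alpha$ and the logarithms involved to be jointly independent over $\Q$. For the continuous hybrid statement one is free to choose such an $\alpha$.} The lower density remains positive if $p^{-it}$ is also required to lie in a given arc for finitely many primes $p$ (hybrid universality). It also remains positive if $t$ runs through the multiples of any fixed $\alpha>0$ (discrete universality). This applies to Theorem \ref{thm2} and to the next theorem.

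\begin{thm}\label{thm3}
 Let $Z_1,\ldots,Z_I$ be polynomial Euler products that are jointly universal in $S$, where $I=0$ is allowed. Let $g_1,\ldots,g_J\in\mathcal C_\kappa(N)$ be such that no non-trivial linear combination of them has a local zero in $S$. Then
 \begin{gather*}
  \bigl(Z_1(s),\ldots,Z_I(s),L(s,g_1),\ldots,L(s,g_J)\bigr)
 \end{gather*}
 is $(I,J)$-mixed universal in $S$.
\end{thm}
\begin{proof}
 We follow the proof of Theorem \ref{thm1}. Applying \eqref{decomp} to each form gives a $J\times r$ matrix $D(s)$, which by hypothesis has rank $J$ throughout $S$. So $D(s,\omega)$ has rank $J$ on $K$ if $\omega(p)$ is close to $1$ for $p\mid N$. We now use the hybrid universality of the $Z_\nu$, and Lemma \ref{limit}(a) for the $Z_\nu$ and the functions $p^{-s}$ with $p\mid N$. They give a set of such $\omega$, of positive measure, on which $\abs{Z_\nu(s,\omega)-f_\nu(s)}\le\varepsilon/2$ on $K$ for $\nu\le I$. Choose $\omega$ in this set so that Lemma \ref{limit}(b) and Proposition \ref{dense} hold. The maximal minors of $D(s,\omega)$ have no common zero on $K$. By the B\'ezout identity and Cramer's rule, $D(s,\omega)$ has a right inverse with entries in $A(K)$. We apply it to $(f_{I+1},\ldots,f_{I+J})$, use the result as the target in Proposition \ref{dense}, and conclude by Lemma \ref{limit}.
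\end{proof}

By Theorem \ref{thm2} and its proof, the hypothesis holds for linearly independent forms in the plus space, and for eigenfunctions of all $T(p^2)$ with distinct lifts. For the $Z_\nu$ we may take Dirichlet $L$-functions with pairwise inequivalent characters \cite{Bagchi,Gonek}, or the $L$-function of an eigenform of level one \cite{LauMat}. In particular, for an eigenform $g$ in the plus space, the shifts of $L(s,g)$ and of the $L$-function of its own lift can be prescribed independently.

\section{Sums of Fourier coefficients}\label{sec4}

From now on implied constants may depend on $\kappa$, $N$, $\varepsilon$, the fixed forms and a compact set containing $s$, but exponents written as $O(1)$ are absolute. The small number $\varepsilon$ may change from line to line. We let $\tau$ be the divisor function and put
\begin{gather*}
 W(u)=e^{-\log^2u},\qquad \widetilde W(w)=\int_0^\infty W(u)u^{w-1}du=\sqrt\pi e^{w^2/4}.
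\end{gather*}
The mean value of a sequence is $\M(c)=\lim_{w\to1^+}(w-1)\sum c(n)n^{-w}$, when the limit exists.

We recall the Rankin--Selberg method. Let $\Phi$ be a function on the upper half-plane which is invariant under $\Gamma(Q)$ and decays rapidly at the cusps. Let $\langle\Phi\rangle$ be its mean value over the quotient, and $\Phi_0(y)$ its mean value over $x$. For $\phi:(\Z/Q\Z)^2\to\C$ put
\begin{gather*}
 E_\phi(z,w)=\sum_{(c,d)\ne(0,0)}\frac{\phi(c,d)y^w}{\abs{cz+d}^{2w}},\quad
 \hat\phi(c,d)=\frac1Q\sum_{c',d'\bmod Q}\phi(c',d')e^{2\pi i(cd'-dc')/Q}.
\end{gather*}
By Poisson summation $E_\phi$ is analytic in $w$, apart from at most a simple pole at $w=1$ with residue $\pi\hat\phi(0,0)/Q$, and
\begin{gather}\label{fe}
 (Q/\pi)^w\Gamma(w)E_\phi(z,w)=(Q/\pi)^{1-w}\Gamma(1-w)E_{\hat\phi}(z,1-w).
\end{gather}
The same argument gives $(w-1)E_\phi(\gamma z,w)\ll(Qy)^{O(1)}e^{O(\abs w)}$ for $\abs\phi\le1$, $\abs{\Re w}\le2$, $\gamma\in\SL_2(\Z)$ and $z$ in the standard fundamental domain. Unfolding gives, for $\Re w>1$,
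\begin{gather}\label{unfold}
 \langle\Phi E_\phi(\cdot,w)\rangle=\frac6\pi\operatorname*{Avg}_{\gamma}\sum_{v\ge1}\frac{\phi(-vc,va)}{v^{2w}}\int_0^\infty(\Phi\circ\gamma)_0(y)y^{w-2}dy,
\end{gather}
where the average is over $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(Q)\backslash\SL_2(\Z)$.

Let $f\in S_\kappa(Q,\psi)$ and $f'\in S_\kappa(Q,\psi')$ have coefficients $c(n)$ and $c'(n)$. Put $\xi=\psi\overline{\psi'}$, as a character modulo $Q$, and take $\Phi=y^\kappa f\overline{f'}$ and $\phi(c,d)=\one_{Q\mid c}\,\xi(d)$. Then only $\gamma\in\Gamma_0(Q)$ contribute to \eqref{unfold}, and
\begin{gather}\label{rs}
 L(2w,\xi)\sum_n\frac{c(n)\overline{c'(n)}}{n^w}=\frac\pi6\,[\SL_2(\Z):\Gamma_0(Q)]\,\frac{(4\pi)^{w+\kappa-1}}{\Gamma(w+\kappa-1)}\langle\Phi E_\phi(\cdot,w)\rangle.
\end{gather}
We normalize the Petersson product as $(f,f')=(4\pi)^\kappa\Gamma(\kappa)^{-1}\langle y^\kappa f\overline{f'}\rangle$.

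\begin{lem}\label{rankin}
 We have $\M(c\overline{c'})=(f,f')$, and this vanishes if $\psi\ne\psi'$. For $x>0$
 \begin{gather*}
  \sum_n\frac{c(n)\overline{c'(n)}}{n^s}W\Bigl(\frac nx\Bigr)=(f,f')\widetilde W(1-s)x^{1-s}+O\bigl(Q^{O(1)}\|f\|\|f'\|x^{3/4-\sigma}\bigr).
 \end{gather*}
\end{lem}
\begin{proof}
 The first claim follows by taking residues in \eqref{rs}, since $\langle\Phi\rangle=0$ when $\xi$ is not principal. For the second we use Mellin inversion and move the contour to $\Re w=3/4$, where $1/L(2w,\xi)\ll1$. The expansions at all cusps have period $Q$, so $\Phi(\gamma z)\ll\|f\|\|f'\|e^{-y/Q}$. Hence the right side of \eqref{rs} is $\ll Q^{O(1)}e^{O(\abs w)}\|f\|\|f'\|$ on the new contour.
\end{proof}

The next identity is special to half-integral weight. It is presumably known, but we include a proof.

\begin{lem}\label{isometry}
 For a prime $p\nmid Q$ we have $\M(\one_{p\mid n}c\overline{c'})=p^{-1}\M(c\overline{c'})$.
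\end{lem}
\begin{proof}
 Restriction to the multiples of $p$ preserves the character, so we may assume $\psi=\psi'$. The left side is $p^{-1}\sum_{m\bmod p}(f(\cdot+Qm/p),f')$, and we must show that the terms with $m\ne0$ cancel.

 Let $\Gamma_0(4)$ act by the slash operator with the theta multiplier, which preserves the Petersson product. Put $F(z)=p^{\kappa/2}f(pz)$. If $\gamma\in\Gamma(Q)$ and $p\mid c$, then $F|\gamma=\jac pdF=\jac dpF$, since $d\equiv1\pmod4$. Hence for any $\gamma\in\Gamma(Q)$ the form $F_{\mathbf v}=F|\gamma$ depends only on the bottom row $\mathbf v$ of $\gamma$ modulo $p$, and $F_{\lambda\mathbf v}=\jac\lambda pF_{\mathbf v}$. Define $F'_{\mathbf v}$ likewise. As $\Gamma(Q)$ maps onto $\SL_2(\mathbb F_p)$, the product $(F_{\mathbf v},F'_{\mathbf v'})$ for independent $\mathbf v,\mathbf v'$ depends only on $\det(\mathbf v,\mathbf v')$. It is therefore a constant times the Legendre symbol of this determinant.

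 Now choose $\gamma\in\Gamma(Q)$ with $p\mid d$. Then $p\cdot\gamma z=\gamma_1(z/p)$ with $\gamma_1=\left(\begin{smallmatrix}pa&b\\c&d/p\end{smallmatrix}\right)\in\Gamma_0(Q)$. So $F|\gamma$ equals $p^{-\kappa/2}f(z/p)$ times a constant of modulus one, and the constant is the same for $f'$. Translation by $Qm$ changes the row $(c,0)$ into $(c,Qmc)$. Thus $(f(\cdot+Qm/p),f')$ is a constant times $\jac mp$ for $p\nmid m$, and the sum vanishes.
\end{proof}

Let $h_1,\ldots,h_r$ be as in Proposition \ref{dense}, with coefficients $a_j(n)$ and characters $\psi_j$, and put $b_j(n)=\mu^2(n)a_j(n)$. For $(v,N)=1$ and squarefree $l$ we define
\begin{gather}
 \alpha(n)=b_j(n)\jac nv\one_{l\mid n}\,n^{-s},\label{alpha}\\
 \dens_{jj'}(v,l)=\M\Bigl(\jac nv\one_{l\mid n}b_j\overline{b_{j'}}\Bigr)=\sum_d\mu(d)\M\Bigl(\jac nv\one_{[l,d^2]\mid n}a_j\overline{a_{j'}}\Bigr).\label{dens}
\end{gather}
The mean values on the right exist by Lemma \ref{rankin}. By \eqref{parseval} and \eqref{squares} we have $\sum_{n\le X,\,d^2\mid n}\abs{a_j(n)}^2\ll Xd^{-2+\varepsilon}$. So the $d$-th term is $O(d^{-2+\varepsilon})$, and the interchange of sum and limit is justified. Lemma \ref{isometry} now gives
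\begin{gather}\label{densp}
 \dens_{jj'}(v,l)\ll\frac1l,\qquad \dens_{jj'}(v,pl)=\frac{\dens_{jj'}(v,l)}p+O(p^{-2+\varepsilon})\quad(p\nmid Nvl).
\end{gather}
For the first bound we used Cauchy's inequality. For the second we applied the lemma to the terms with $p\nmid d$.

\begin{lem}\label{corr}
 There is an absolute constant $A\ge3$ with the following property. Let $P>N$, let $v,l,m,m'\le P$ with $(m,m')=1$, let $p\in(P,2P]$ be prime, and let $x\ge P^A$ and $0\le\sigma\le1$. Then
 \begin{multline*}
  \sum_{p\mid n}\alpha(mn)\overline{b_{j'}(m'n)}W\Bigl(\frac{m'n}x\Bigr)\\
  =x^{1-s}\Bigl(\one_{m=m'=1}\widetilde W(1-s)\dens_{jj'}(v,pl)+O(P^{-3})\Bigr).
 \end{multline*}
\end{lem}
\begin{proof}
 We may assume that $mm'$ is squarefree and coprime to $N$, since otherwise every term vanishes. Replace $\mu^2(n)$ by $\sum_{d\le D,\,d^2\mid n}\mu(d)$, with $D=P^{10}$, in both $b_j$ and $b_{j'}$. If $k^2$ is the largest square dividing $n$, then the difference is at most $\tau(k)\one_{k>D}$. So by \eqref{parseval} and \eqref{squares}, the squares of the changes in $b_j(n)$ for $n\le X$ have sum $O(XD^{-1+\varepsilon})$. By Cauchy's inequality our sum changes by $O(P^{3/2}D^{-1/2+\varepsilon}x^{1-\sigma})$, and $\dens_{jj'}(v,pl)$ changes by $O(D^{-1/2+\varepsilon})$. Both errors are acceptable.

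 We are left with at most $D^2$ sums, indexed by $d,d'\le D$. Put
 \begin{gather*}
  \tilde a(n)=\jac nv\one_{[pl,d^2]\mid n}a_j(n),\qquad \tilde a'(n)=\one_{d'^2\mid n}a_{j'}(n).
 \end{gather*}
 Each of the sums equals
 \begin{gather*}
  m'^s\sum_\nu\tilde a(\nu/m')\overline{\tilde a'(\nu/m)}\,\nu^{-s}W(\nu/mx),
 \end{gather*}
 where $\nu=mm'n$. The two sequences in $\nu$ are the coefficients of cusp forms whose levels and norms are $\ll P^{O(1)}$, with characters $\psi_j\jac{m'}\cdot$ and $\psi_{j'}\jac m\cdot$. These characters differ unless $m=m'=1$. So Lemma \ref{rankin} gives the main term, with a total error $O(P^{O(1)}x^{3/4-\sigma})$. This is acceptable when $A$ is large.
\end{proof}

\begin{lem}\label{bilinear}
 Let $h\in S_\kappa(N,\psi)$ have coefficients $a(n)$, and let $\beta_n$ be supported on the squarefree $n\le R$ coprime to $N$. Then
 \begin{gather*}
  \sum_{m\le M}\Bigl|\sum_n\beta_na(mn)\Bigr|^2\ll(MR)^\varepsilon\bigl(M+M^{1/4}R^{3/2}\bigr)\sum_n\abs{\beta_n}^2.
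 \end{gather*}
\end{lem}
\begin{proof}
 We first show that for $X\ge1$
 \begin{gather}\label{complete}
  \sum_{(v,N)=1}\sum_mW\Bigl(\frac{mv^2}X\Bigr)\Bigl|\sum_n\beta_n\jac nva(mn)\Bigr|^2\ll(X+R^{2+\varepsilon})\sum_n\abs{\beta_n}^2.
 \end{gather}

 \vskip3pt\noindent{\bf Reduction to the other cusps:}
 Expand the square, and write the two indices as $dn$ and $dn'$ with $(n,n')=1$. Put $q=nn'$ and $Q=Ndq$, and let $\xi=\jac q\cdot$ modulo $Q$. The coefficient of $\beta_{dn}\overline{\beta_{dn'}}$ is
 \begin{gather*}
  \frac1{2\pi i}\int_{(2)}\mathcal R(w)\widetilde W(w)X^wdw,\qquad \mathcal R(w)=L(2w,\xi)\sum_m\frac{a(dnm)\overline{a(dn'm)}}{m^w}.
 \end{gather*}
 Let $F(z)=d^{-(\kappa+1)/2}\sum_{b\bmod d}h((z+b)/d)$. This form has level $Nd$ and coefficients $a(dm)$. Clearly $\|F\|\le\sqrt d\,\|h\|$, and $(F,F)=(h,h)$ by Lemma \ref{isometry}. For $f(z)=n'^{\kappa/2}F(n'z)$ and $f'(z)=n^{\kappa/2}F(nz)$, the left side of \eqref{rs} is $q^{1/2-w}\mathcal R(w)$.

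 Move the contour to $\Re w=-\varepsilon$. There is a pole only when $q=1$, and these poles contribute $O(X\sum\abs{\beta_n}^2)$ in total. On the new line we use \eqref{fe} and then \eqref{unfold}. The function $\hat\phi$ depends only on its first argument $c$, and $Q\hat\phi$ is the Gauss sum of $\xi$ at $c$. This factors into a primitive Gauss sum modulo $q$, a Ramanujan sum modulo $d$ and a bounded factor modulo $N$. So it vanishes unless $(c,q)=1$, and it is $O(\sqrt q\,(c,d))$. The average of $(c,d)$ over $\gamma$ is at most $\tau(d)$, where $c$ is the lower left entry of $\gamma$. Hence
 \begin{gather}\label{dual}
  \mathcal R(w)\ll e^{O(\abs w)}q^{-1/2}Q^{2+\varepsilon}\frac{\sqrt q}Q\,\mathcal I\ll e^{O(\abs w)}\frac{R^{2+\varepsilon}}d\,\mathcal I,\\
  \intertext{where}\notag
  \mathcal I=\max_{\gamma:\,(c,q)=1}\int_0^\infty\abs{(\Phi\circ\gamma)_0(y)}y^{\varepsilon-1}dy.
 \end{gather}

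 \vskip3pt\noindent{\bf The expansions at these cusps:}
 For $\gamma_1\in\SL_2(\Z)$ let $F_{\gamma_1}$ be the weight $\kappa$ transform of $F$, with any branch of the automorphy factor. With $\varpi(y)=y^{\kappa/2}e^{-2\pi y}$ we write
 \begin{gather*}
  y^{\kappa/2}F_{\gamma_1}(z)=\sum_{m\ge1}\rho_{\gamma_1}(m)\varpi\Bigl(\frac{my}{Nd}\Bigr)e^{2\pi imx/(Nd)}.
 \end{gather*}
 By Parseval's identity the sum of $\abs{\rho_{\gamma_1}(m)}^2$ over any dyadic interval is $O(\|F\|^2)=O(d)$. Moreover $\abs{\rho_{\gamma_1}(m)}$ depends only on the class of the cusp $\gamma_1\infty$ under $\Gamma_0(Nd)$, and there are $O(\tau(d))$ classes. So $\rho(m)=\max_{\gamma_1}\abs{\rho_{\gamma_1}(m)}$ satisfies $\sum_m\tau(m)\rho(m)^2m^{-\varepsilon}\ll d\tau(d)$.

 If $(c,q)=1$, then $\left(\begin{smallmatrix}n&0\\0&1\end{smallmatrix}\right)\gamma=\gamma_1\left(\begin{smallmatrix}1&*\\0&n\end{smallmatrix}\right)$ for some $\gamma_1\in\SL_2(\Z)$, and similarly for $n'$. The frequencies in the two factors of $\Phi\circ\gamma$ are therefore $m/(Ndn)$ and $m'/(Ndn')$. They agree only when $m=kn$ and $m'=kn'$. Thus $\abs{(\Phi\circ\gamma)_0(y)}\le\sum_k\rho(kn)\rho(kn')\varpi(ky/Nd)^2$, and
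 \begin{gather*}
  \mathcal I\ll d^\varepsilon\rho^*(n)\rho^*(n'),\qquad\text{where}\qquad\rho^*(n)^2=\sum_k\rho(kn)^2k^{-\varepsilon}.
 \end{gather*}
 We have $\sum_{n\le R}\rho^*(n)^2\ll dR^\varepsilon$. By \eqref{dual} and Cauchy's inequality, the pairs with a given $d$ contribute $O(R^{2+\varepsilon}\sum_n\abs{\beta_{dn}}^2)$. Summing over $d$ proves \eqref{complete}.

 \vskip3pt\noindent{\bf Lengthening the sum:}
 It suffices to treat $M/2<m\le M$ with $MR$ large. Put $V=(MR)^\varepsilon\max(1,R^2/M)^{1/4}$ and $X=MV^4$. For $n\le R$, the proportion $\pi_n$ of primes $\ell\in(V,2V]$ with $\ell\nmid n$ is at least $1/2$. The sum $\sum_n\beta_na(mn)$ is the average over $\ell$ of $\sum_n\pi_n^{-1}\beta_n\jac n{\ell^2}a(mn)$. We apply Cauchy's inequality, and then \eqref{complete} with only the terms $v=\ell^2$ kept. This bounds our sum by $O(V^{-1}\log V\,(X+R^{2+\varepsilon})\sum\abs{\beta_n}^2)$, as required.
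\end{proof}

\begin{lem}\label{matrix}
 Let $\alpha$ be as in \eqref{alpha}, with $\sigma\ge\sigma_1>1/2$, and let $H\ge1$. The matrix $(\tau(m)\alpha(mn)\tau(n))_{m,n\ge H}$ has Hilbert--Schmidt norm $O(1)$ and operator norm $O(\tau(l)H^{-1/8})$. The constants depend on $\sigma_1$, but not on $v$, $l$ or $t$.
\end{lem}
\begin{proof}
 The first claim follows from \eqref{parseval}. For the second, write $b_j(mn)=\mu^2(m)\mu^2(n)\one_{(m,n)=1}a_j(mn)$. Expanding $\one_{(m,n)=1}$ by M\"obius inversion and using Cauchy's inequality costs only divisor functions. For coprime $m,n$ the condition $l\mid mn$ is a sum of $\tau(l)$ conditions $l_1\mid m$, $l_2\mid n$, and the remaining factors in $\alpha$ are completely multiplicative. By Lemma \ref{bilinear} a dyadic block $m\asymp M$, $n\asymp R$ with $R\le M$ thus has norm $O(\tau(l)(MR)^{1/2-\sigma_1+\varepsilon}R^{-1/8})$. The matrix is symmetric, and we sum over the blocks.
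\end{proof}

\section{Denseness}\label{sec5}

With $A$ as in Lemma \ref{corr} we define
\begin{gather}\label{sigma0}
 \sigma_0=\frac12+\frac\vartheta A,\qquad\text{where}\qquad\vartheta=\frac1{2000}.
\end{gather}
We call a measurable function $u$ admissible for $Y$ if it has compact support in $[Y^A,\infty)$ and $\abs{u(x)}\le x^{\vartheta/A}$. The following is a continuous version of the duality argument used in the classical proofs of universality.

\begin{lem}\label{laplace}
 Let $K\subset S$ be a closed rectangle and $Y\ge1$. The functions $\int u(x)x^{1/2-s}\frac{dx}x$, with $u$ admissible for $Y$, are dense in $A(K)$.
\end{lem}
\begin{proof}
 They form a convex balanced set. Suppose that some polynomial is not in its closure. The Hahn--Banach theorem then gives a measure $\lambda$ on $K$ which does not annihilate this polynomial, and for which $\hat\lambda(x)=\int x^{-s}d\lambda(s)$ satisfies $\int_1^\infty x^{\sigma_0}|\hat\lambda(x)|\frac{dx}x<\infty$. The function $\int_1^\infty x^z\hat\lambda(x)\frac{dx}x$ is analytic for $\Re z<\sigma_0$, and to the left of $K$ it equals $\int(s-z)^{-1}d\lambda(s)$. So this Cauchy transform extends from $\C\setminus K$ to an entire function that vanishes at infinity. It is therefore zero, and $\lambda$ annihilates all polynomials, a contradiction.
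\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
 By Mergelyan's theorem we may assume that the $f_j$ are polynomials, and then that $K$ is a closed rectangle. Let $U\supset K$ be a bounded open rectangle with closure in $S$. All estimates below are uniform for $s\in U$, and $v$ runs over the integers coprime to $N$. Put
 \begin{gather*}
  X_{j,v}(k)=\sum_{k\mid n}b_j(n)\jac nv\omega(n)n^{-s},\qquad B_{j,v}(s,\omega)=X_{j,v}(1).
 \end{gather*}
 We often write $X(k)$ for $X_{j,v}(k)$. The second moments are bounded uniformly in $v$. So almost surely all these series converge for $\sigma>1/2$, and $\sum_vv^{-3/2}\max\abs{X_{j,v}(k)}<\infty$, where the maximum is over any compact subset of this half-plane. By \eqref{hecke} and analytic continuation, for $\omega$ and its modifications $\chi$,
 \begin{gather}\label{factor}
  L(s,h_j,\chi)=\Lambda_j(s,\chi)\sum_vc_{j,v}(s,\chi)B_{j,v}(s,\chi),\\
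  \intertext{where}\notag
  c_{j,v}(s,\chi)=\frac{\mu(v)\psi_j^*(v)\chi(v)^2}{v^{1/2+2s}}.
 \end{gather}
 Here $\Lambda_j(s,\chi)$ comes from the denominator in \eqref{hecke}, with $\chi(p)^2p^{-2s}$ in place of $p^{-w}$. It is an absolutely convergent product without zeros for $\sigma>1/2$. Note that $\abs{c_{j,v}}\le v^{-3/2}$.

 \vskip3pt\noindent{\bf 1. The modification:}
 Let $P>N$ run over powers of two. We write $p\sim P$ for $P<p\le2P$, and put
 \begin{gather*}
  \lambda_P=\sum_{p\sim P}\frac1p\gg\frac1{\log P},\qquad \mathcal J_P=[P^A,(2P)^A).
 \end{gather*}
 For $p\sim P$ and $x\in\mathcal J_P$ let
 \begin{gather*}
  T_{j,p}(x)=\frac1{\lambda_P\sqrt x}\sum_{p\mid n}\overline{b_j(n)\omega(n)}\,W\Bigl(\frac nx\Bigr).
 \end{gather*}
 Let $Y$ be a large power of two, and let $u_1,\ldots,u_r$ be admissible for $Y$. We define
 \begin{gather*}
  z_p=\sum_{j=1}^r\int_{\mathcal J_P}u_j(x)T_{j,p}(x)\frac{dx}x,\qquad \chi(p)=\omega(p)\exp(z_p-\overline{z_p}),
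 \end{gather*}
 with $z_p=0$ for $p\le Y$. Then $\chi$ is a modification of $\omega$. Let $\eta$ be the multiplicative function supported on squarefree numbers with $\eta(p)=\exp(z_p-\overline{z_p})-1$. For squarefree $n$ we have $\chi(n)=\omega(n)\sum_{k\mid n}\eta(k)$, and hence
 \begin{gather}\label{expand}
  B_{j,v}(s,\chi)-B_{j,v}(s,\omega)=\sum_{k>Y}\eta(k)X(k),
 \end{gather}
 which is a finite sum.

 The $u_j$ will be chosen after $\omega$, so we need majorants that do not depend on them. Put $y_p=\sum_j\int_{\mathcal J_P}x^{\vartheta/A}\abs{T_{j,p}(x)}\frac{dx}x$. Then
 \begin{gather}\label{eta}
  \abs{\eta(p)}\le2y_p,\qquad \eta(p)=z_p-\overline{z_p}+O(y_p^2).
 \end{gather}
 Lemma \ref{corr} with $s=0$, together with \eqref{densp} and $\tau(n)^2W(n/x)\ll x^\varepsilon$, gives
 \begin{gather}\label{row}
  \frac1{\lambda_P^2x}\sum_{p\mid n}\tau(n)^2\abs{b_j(n)}^2W\Bigl(\frac nx\Bigr)^2\ll P^{-1+\varepsilon}.
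 \end{gather}
 Since $\E\abs{\sum c_n\omega(n)}^4\le(\sum\tau(n)\abs{c_n}^2)^2$, the norms in $L^4(\Omega)$ satisfy
 \begin{gather}\label{fourth}
  \|T_{j,p}(x)\|_4\ll P^{-1/2+\varepsilon},\qquad\|y_p\|_4\ll P^{\vartheta-1/2+\varepsilon}.
 \end{gather}
 In particular $\sum y_p^2p^{-4\vartheta}$ is finite almost surely, and then
 \begin{gather}\label{etasum}
  \sum_k\abs{\eta(k)}^2k^{-4\vartheta}\le\prod_p(1+4y_p^2p^{-4\vartheta})\ll_\omega1.
 \end{gather}

 We call a quantity $\Delta_v(s)$ negligible if $\Delta_v(s)\ll_\omega\sum_{P\ge Y}\Xi_{v,P}(s,\omega)$, where $\Xi_{v,P}\ge0$ is independent of $Y$ and the $u_j$, and $\E\,\Xi_{v,P}\ll v^{1/4}P^{-\delta}$ for some $\delta>0$. By Fubini's theorem we then have, for almost every $\omega$,
 \begin{gather}\label{negl}
  \sum_vv^{-3/2}\iint_U\abs{\Delta_v(s)}\,d\sigma\,dt\to0\qquad(Y\to\infty),
 \end{gather}
 uniformly in the $u_j$. In \eqref{expand} we write $k=pl$, where $p\sim P$ is the largest prime factor of $k$, and distinguish two cases.

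 \vskip3pt\noindent{\bf 2. The terms with $l>P^{1/16}$ are negligible:}
 Consider $R<k\le2R$, where $R\ge Y$ is a power of two, and put $H=R^{1/20}$. Since $k<2l^{17}$ we have $l>H$. Multiply the prime factors of $k$ in increasing order until the product $k_1$ first exceeds $H$, and put $k_2=k/k_1$. Then $p\mid k_2$, so $k_2$ exceeds the largest prime factor of $k_1$, which is at least $k_1/H$. Hence $k_2^2>k/H$ and $k_2>H$.

 Our sum is now a bilinear form in $\eta(k_1)$ and $\eta(k_2)$, with the matrix
 \begin{gather*}
  \mathbf X=(X(k_1k_2))_{H<k_1,k_2\le2R}.
 \end{gather*}
 Four conditions link the two variables, namely the two bounds on $k$, the order of the prime factors and the condition $l>P^{1/16}$. Each of them compares a function of $k_1$ with a function of $k_2$. Such a condition increases the operator norm by a factor $O(\log R)$ at most, because by dyadic subdivision it describes a disjoint union of $O(\log R)$ block diagonal sets. By \eqref{etasum} the sum is therefore $\ll_\omega R^{4\vartheta}(\log R)^4\|\mathbf X\|_{\mathrm{op}}$.

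 Let $\alpha$ be as in \eqref{alpha} with no divisibility condition, so that $X(k)=\omega(k)\sum_m\alpha(km)\omega(m)$. Let $\nu(n)\le\tau(n)$ be the number of divisors of $n$ in $(H,2R]$. The characters $\omega(m)\overline{\omega(m')}$ with $(m,m')=1$ are orthonormal, and so
 \begin{align*}
  \E\|\mathbf X\|_{\mathrm{op}}^4\le\E\|\mathbf X\mathbf X^*\|_{\mathrm{HS}}^2
  &=\sum_{k_1,k_1'}\sum_{(m,m')=1}\Bigl|\sum_n\nu(n)\alpha(k_1mn)\overline{\alpha(k_1'm'n)}\Bigr|^2\\
  &\le\sum_{m,m'>H}\tau(m)\tau(m')\Bigl|\sum_{n>H}\nu(n)\alpha(mn)\overline{\alpha(m'n)}\Bigr|^2.
 \end{align*}
 By Lemma \ref{matrix} and the inequality
 \begin{gather}\label{hs}
  \|\mathbf A\mathbf B^*\|_{\mathrm{HS}}\le\|\mathbf A\|_{\mathrm{op}}\|\mathbf B\|_{\mathrm{HS}},
 \end{gather}
 this is $O(H^{-1/4})$. Thus $\E\|\mathbf X\|_{\mathrm{op}}\ll R^{-1/320}$, which suffices since $4\vartheta=1/500$.

 \vskip3pt\noindent{\bf 3. The terms with $l\le P^{1/16}$:}
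 These contribute
 \begin{gather}\label{caseone}
  \sum_{P\ge Y}\ \sum_{l\le P^{1/16}}\eta(l)\sum_{p\sim P}\eta(p)X(pl).
 \end{gather}
 Fix $P$, a squarefree $l$ and $x\in\mathcal J_P$, and let $\alpha$ be as in \eqref{alpha}. Then $X(pl)=\sum_{p\mid n}\alpha(n)\omega(n)$ and $\sum_n\tau(n)^3\abs{\alpha(n)}^2\ll1$. We treat the three parts of $\eta(p)$ in \eqref{eta} separately. By \eqref{fourth} and Cauchy's inequality
 \begin{gather}\label{est1}
  \E\sum_{p\sim P}y_p^2\abs{X(pl)}\ll P^{2\vartheta-1/2+\varepsilon}.
 \end{gather}
 The sum $\sum_p\overline{T_{j',p}(x)}X(pl)$ runs over triples $(p,n,n')$ with $p\mid n$ and $p\mid n'$, and each term is a multiple of $\omega(nn')$. At most $\tau(nn')^2$ triples give the same character. So by \eqref{row}
 \begin{gather}\label{est2}
  \E\Bigl|\sum_{p\sim P}\overline{T_{j',p}(x)}X(pl)\Bigr|\ll P^{-1/2+\varepsilon}.
 \end{gather}
 For the main part we claim that
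 \begin{gather}\label{est3}
  \E\Bigl|\sum_{p\sim P}T_{j',p}(x)X(pl)-\dens_{jj'}(v,l)\widetilde W(1-s)x^{1/2-s}\Bigr|\ll v^{1/4}P^{-1/8+\varepsilon}.
 \end{gather}
 The left side is $O(P^\varepsilon)$ by \eqref{fourth} and Cauchy's inequality, so we may assume $v\le P^{1/2}$. Now let $\nu(n)$ count the primes $p\sim P$ that divide $n$. For $(m,m')=1$, the coefficient of $\omega(m)\overline{\omega(m')}$ in the sum over $p$ is
 \begin{gather*}
  C(m,m')=\frac1{\lambda_P\sqrt x}\sum_{n>P}\nu(n)\alpha(mn)\overline{b_{j'}(m'n)}W\Bigl(\frac{m'n}x\Bigr).
 \end{gather*}
 By Lemma \ref{corr} and \eqref{densp}, $C(1,1)$ equals the main term in \eqref{est3} up to $O(P^{-1+\varepsilon})$, and $C(m,m')\ll P^{-2+\varepsilon}$ for all other $m,m'\le P$. For the remaining pairs we insert
 \begin{gather*}
  W\Bigl(\frac{m'n}x\Bigr)=\frac1{2\pi i}\int_{(1/2+\varepsilon)}\widetilde W(w)x^w(m'n)^{-w}dw,
 \end{gather*}
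 where $x^{w-1/2}\ll P^\varepsilon$ after renaming $\varepsilon$. For fixed $w$ we obtain the product of the matrix $(\alpha(mn)\nu(n))$ and the adjoint of $(b_{j'}(m'n)(m'n)^{-\overline w})$. If $m>P$ we bound the first factor in operator norm, and otherwise $m'>P$ and we bound the second. Lemma \ref{matrix} and \eqref{hs} give
 \begin{gather*}
  \sum_{\max(m,m')>P}\abs{C(m,m')}^2\ll P^{-1/4+\varepsilon}.
 \end{gather*}
 Now \eqref{est3} follows from Parseval's identity.

 We have $u_j(x)\ll P^\vartheta$ on $\mathcal J_P$, and $\eta(l)\ll_\omega l^{2\vartheta}$ by \eqref{etasum}. Since $\vartheta+(1+2\vartheta)/16<1/8$, the errors \eqref{est1}--\eqref{est3} give a negligible contribution to \eqref{caseone}. In the main term we may extend the sum to all $l$. Indeed \eqref{densp} and \eqref{etasum} give
 \begin{gather}\label{tail}
  \sum_{l>L}\abs{\eta(l)\dens_{jj'}(v,l)}\ll_\omega L^{2\vartheta-1/2},
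 \end{gather}
 and $\vartheta+(2\vartheta-1/2)/16<0$. Together with step 2 this proves
 \begin{gather}\label{linear}
  B_{j,v}(s,\chi)=B_{j,v}(s,\omega)+\sum_{j'=1}^rH_{j'}(s)\sum_l\eta(l)\dens_{jj'}(v,l)+\Delta_{j,v}(s),\\
  \intertext{where $\Delta_{j,v}$ is negligible and}\notag
  H_j(s)=\widetilde W(1-s)\int u_j(x)x^{1/2-s}\frac{dx}x.
 \end{gather}

 \vskip3pt\noindent{\bf 4. The Euler products hardly move:}
 Let $Z(s)=\sum c(n)n^{-s}$ be one of the $Z_\nu$, and let $\alpha$ now be supported on the primes, with $\alpha(p)=c(p)p^{-s}$. Then
 \begin{gather*}
  Z(s,\chi)=Z(s,\omega)\exp\Bigl(\sum_p\eta(p)\alpha(p)\omega(p)+O\Bigl(\sum_{p>Y}p^{-2\sigma}\Bigr)\Bigr).
 \end{gather*}
 The first sum is the term $l=1$ of \eqref{caseone} for this $\alpha$, and \eqref{est1} and \eqref{est2} hold as before. In $C(m,m')$ only $m=1$ and $n=p\sim P$ occur. If $m'\le P$, then $W(m'p/x)\ll P^{-10}$ because $A\ge3$. For $m'>P$ the argument above used only the Hilbert--Schmidt norm of the matrix formed from $\alpha$. So \eqref{est3} holds with no main term, and the first sum is negligible. It is analytic, so by \eqref{negl} we have $Z(s,\chi)\to Z(s,\omega)$ as $Y\to\infty$, uniformly on $K$ and in the $u_j$.

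 \vskip3pt\noindent{\bf 5. The linear effect is invertible:}
 Define the $r\times r$ matrix $G(s)$, which is analytic for $\sigma>1/2$, by
 \begin{gather*}
  G_{jj'}(s)=\sum_vc_{j,v}(s,\omega)\dens_{jj'}(v,1).
 \end{gather*}
 Each term on the right of \eqref{dens} is the Petersson product of $h_{j'}$ with a form that has the character of $h_j$, and the eigenvalues of $h_j$ for all but finitely many $T(p^2)$. These operators are normal, and distinct newforms have distinct eigenvalues at infinitely many primes. Hence $G_{jj'}=0$ unless $h_j$ and $h_{j'}$ have the same character $\psi$ and the same lift. Within such a block $G_{jj'}(s)=\M(b_j\overline{b_{j'}}\,\Pi)$, where
 \begin{gather*}
  \Pi(n)=\prod_{p\nmid N}\Bigl(1-\psi^*(p)\jac np\omega(p)^2p^{-1/2-2s}\Bigr).
 \end{gather*}
 We have $\abs{\log\Pi(n)}\le\log\zeta(3/2)<1$, and so $\Re\Pi(n)\ge e^{-1}\cos1$. For a non-zero vector $(x_j)$ in the block it follows that
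 \begin{gather*}
  \Re\sum_{j,j'}x_j\overline{x_{j'}}G_{jj'}(s)\gg\M\Bigl(\Bigl|\sum_jx_jb_j\Bigr|^2\Bigr)\gg\M\Bigl(\Bigl|\sum_jx_ja_j\Bigr|^2\Bigr)>0.
 \end{gather*}
 Here we applied \eqref{squares} and Lemma \ref{rankin} to the reduced eigenform $\sum x_jh_j$. Thus $G(s)$ is invertible for $\sigma>1/2$.

 \vskip3pt\noindent{\bf 6. The choice of the $u_j$:}
 Fix $\omega$ outside the null sets above. They do not depend on the $f_j$. By step 5 there are functions $H_j^*$, analytic for $\sigma>1/2$, such that
 \begin{gather*}
  L(s,h_j,\omega)+\Lambda_j(s,\omega)\sum_{j'}G_{jj'}(s)H_{j'}^*(s)=f_j(s)\qquad(1\le j\le r).
 \end{gather*}
 The function $\widetilde W$ has no zeros. So by Lemma \ref{laplace} we may choose for each $Y$ admissible functions $u_j$ with $\max_K|H_j-H_j^*|<1/Y$.

 We insert \eqref{linear} in \eqref{factor} and let $Y\to\infty$. The $\Delta_{j,v}$ are analytic, so by \eqref{negl} their total contribution tends to zero uniformly on $K$. Since $\eta(l)=0$ for $1<l\le Y$, the sum over $l$ in \eqref{linear} tends to $\dens_{jj'}(v,1)$ uniformly in $v$, by \eqref{tail}. Since $\chi(p)=\omega(p)$ for $p\le Y$, we also have $\Lambda_j(s,\chi)\to\Lambda_j(s,\omega)$, and $c_{j,v}(s,\chi)=c_{j,v}(s,\omega)$ for $v\le Y$. By dominated convergence $L(s,h_j,\chi)\to f_j(s)$ uniformly on $K$. Together with step 4 this proves the proposition.
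\end{proof}

\end{document}
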